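\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\p}{\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\RR}{{\mathbb R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Uniqueness of Extremal K\"ahler Metrics by Smooth Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction and Main Results}

The aim of this paper is to give a short proof that extremal K\"ahler metrics are unique up to automorphisms. We show that any two K\"ahler potentials can be joined by a smooth path of K\"ahler potentials along which the K-energy is convex up to an arbitrarily small error. The path solves a non-degenerate Monge-Amp\`ere equation, and the convexity comes from one integration by parts. The lower bound for the K-energy is obtained on the way.

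\subsection{A brief history of the uniqueness problem}

Throughout, $(M,\omega)$ is a compact connected K\"ahler manifold of dimension $n$, and $\Aut_0(M)$ is the identity component of its group of holomorphic transformations. A K\"ahler metric is \emph{extremal} in the sense of Calabi \cite{Ca82} if the $(1,0)$-gradient of its scalar curvature is holomorphic. Metrics of constant scalar curvature, and among them K\"ahler-Einstein metrics, are the basic examples.

For K\"ahler-Einstein metrics, uniqueness is due to Calabi when $c_1(M)\le 0$ and to Bando and Mabuchi \cite{BM} when $c_1(M)>0$. For constant scalar curvature, Chen \cite{Ch} treated manifolds with negative or vanishing first Chern class, and Donaldson \cite{Do01} treated polarized manifolds with discrete automorphism group. The general result was stated by Chen and Tian \cite{CT}.

\begin{theo}\label{th:unique}
Let $\omega$ and $\omega'$ be extremal K\"ahler metrics on $M$ in the same K\"ahler class. Then $\sigma^*\omega'=\omega$ for some $\sigma\in\Aut_0(M)$.
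\end{theo}

Write $\omega_\phi=\omega+\ddb\phi$, let $s(\phi)$ be its scalar curvature, and let $\mu$ be the average of $s(\phi)$. Mabuchi's K-energy \cite{Ma86} is defined by $\bE(0)=0$ and
\[
d\bE_\phi(u)=\int_M u\,(\mu-s(\phi))\,\omega_\phi^n .
\]
Its modification for extremal metrics is recalled in Section 4. The second theorem of \cite{CT} is the following.

\begin{theo}\label{th:lower}
If $\omega$ has constant scalar curvature, then $\bE(\phi)\ge0$ whenever $\omega_\phi>0$. If $\omega$ is extremal, the same holds for the modified K-energy and all $\phi$ invariant under the imaginary part of the gradient of $s(0)$.
\end{theo}

Chen and Tian based both theorems on a partial regularity theory for the homogeneous complex Monge-Amp\`ere equation. Ross and Witt Nystr\"om \cite{RW} later showed that this theory does not hold as stated. Complete proofs were given by Berman and Berndtsson \cite{BB} (see also their recent account \cite{BB2}), and another route was developed by Chen, Li, P\u aun and Zeng \cite{CLP,CPZ}.

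\subsection{Paths in the space of K\"ahler metrics}

Let $\cH=\{\phi\in C^\infty(M,\RR)\mid\omega_\phi>0\}$. For $\phi\in\cH$, with metric tensor $g_{\alpha\bar\beta}$, and real functions $u,v$, we put
\[
\Delta_\phi u=g^{\alpha\bar\beta}u_{\alpha\bar\beta},\qquad
\langle\p u,\p v\rangle_\phi=\Re\big(g^{\alpha\bar\beta}u_\alpha v_{\bar\beta}\big),\qquad
s(\phi)=\tr_\phi\Ric(\omega_\phi),
\]
where $\Ric(\omega_\phi)=-\ddb\log\det(g_{\alpha\bar\beta})$. A \emph{path} is a smooth function $\phi$ on $[0,1]\times M$ with $\phi(t)\in\cH$ for every $t$. Its \emph{acceleration} in Mabuchi's $L^2$ metric \cite{Ma87} is
\[
\rho=\ddot\phi-|\p\dot\phi|^2_\phi .
\]
Along any path we have (see Section 4)
\begin{equation}\label{eq:intro}
\frac{d^2}{dt^2}\bE(\phi(t))\ \ge\ \int_M\rho\,(\mu-s(\phi))\,\omega_\phi^n .
\end{equation}
So $\bE$ is convex along smooth geodesics, that is, when $\rho=0$. Donaldson \cite{Do99} proposed to derive uniqueness from this fact. However, two points of $\cH$ are in general joined only by a weak geodesic \cite{Ch}, which need not be twice differentiable.

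The proofs in \cite{BB,CLP} work on the weak geodesic. They start from Chen's uniform bound on its complex Hessian and extend $\bE$ by the entropy formula. They then approximate the possibly degenerate volume forms, by local Bergman kernels in \cite{BB} and by fiberwise Monge-Amp\`ere equations in \cite{CLP}. Finally they pass to the limit and examine the continuity of $\bE$ up to the end points.

\subsection{An approach by smooth paths}

To use (\ref{eq:intro}) one does not need $\rho$ to vanish. It is enough to control two integrals. For $\phi_0,\phi_1\in\cH$, set
\begin{equation}\label{eq:B}
\ell=(1-t)\phi_0+t\phi_1,\qquad
B=\frac12\max_{[0,1]\times M}\Big(|\p(\phi_1-\phi_0)|^2_{\ell}+\frac{\omega^n}{\omega_\ell^n}\Big).
\end{equation}
Our main technical result is

\begin{theo}\label{th:path}
For any $\phi_0,\phi_1\in\cH$ and $\epsilon>0$, there is a path $\phi$ from $\phi_0$ to $\phi_1$ with $\rho>0$ such that
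\begin{equation}\label{eq:small}
\int_M\rho\,\omega_\phi^n\le\epsilon,\qquad
\int_M\rho\,s(\phi)\,\omega_\phi^n\le\epsilon\qquad\text{for all }t\in[0,1].
\end{equation}
Moreover $|\dot\phi(0)|\le|\phi_1-\phi_0|+B$, and the path is invariant under every holomorphic isometry of $\omega$ which preserves $\phi_0$ and $\phi_1$.
\end{theo}

Theorem \ref{th:lower} follows at once. Theorem \ref{th:uniqueness-restated} in Section 5, which is Theorem \ref{th:unique}, follows by the perturbation argument of \cite{BB}, an idea that goes back to \cite{BM}. We give that argument in full, in a form which perturbs only one of the two metrics.

Every metric in the proof is smooth, and we never take a limit of paths. Thus weak geodesics, second order estimates uniform in $\epsilon$, Bergman kernels, pluripotential theory and the entropy formula are all dispensed with. In exchange, we make no assertion about $\bE$ on weak geodesics. Besides textbook K\"ahler geometry and linear elliptic theory, we quote two classical results, on which the earlier proofs also rest. One is the solvability of the non-degenerate Dirichlet problem (Theorem A in Section 2). The other is Calabi's theorem on the isometry group of an extremal metric (Theorem B in Section 5).

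\subsection{Ideas for the proof of Theorem \ref{th:path}}

Chen's $\epsilon$-geodesics \cite{Ch} solve $\rho\,\omega_\phi^n=\epsilon\,\omega^n$. For them,
\[
\int_M\rho\,s(\phi)\,\omega_\phi^n
=-\int_M\frac{|\p\rho|_\phi^2}{\rho}\,\omega_\phi^n+\epsilon\int_M\tr_\phi\Ric(\omega)\,\omega^n .
\]
The last term has the right sign if $\Ric(\omega)\le0$, which is how the sign of $c_1(M)$ enters in \cite{Ch}. In general it is out of control where $\omega_\phi$ is small.

Choose $A$ with $\Ric(\omega)\le A\omega$. The volume form $e^{-A\phi}\omega^n$ has Ricci form at most $A\omega_\phi$, whose trace is just $nA$. This suggests the equation $\rho\,\omega_\phi^n=\epsilon e^{-A\phi}\omega^n$, but here the sign of the exponent is wrong for the maximum principle. We therefore freeze the weight and solve
\[
\rho\,\omega_\phi^n=\delta\,e^{-A\psi}\omega^n,
\]
where $\psi$ is an ordinary $\epsilon$-geodesic with the same end points and $\delta$ is small. The maximum principle shows that $\phi$ is close to $\psi$ in $C^0$. This turns out to be enough: the error caused by freezing is absorbed by the term $-\int|\p\rho|^2/\rho$.

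The weight $e^{-A\phi}\omega^n$ is taken from Berman and Berndtsson \cite{BB}, who use it to truncate the entropy. The work closest to ours is \cite[Section 5]{CLP}, continued by Li \cite{Li}. There a truncated K-energy is shown to be almost convex along ordinary $\epsilon$-geodesics, with constants depending on the truncation and on Chen's second order estimate. What is new here is to put the weight into the equation of the path, together with the estimate of Lemma \ref{lem:key}. The integration by parts in that lemma is the familiar one behind Hardy-type inequalities.

\subsection{Organization}

In Section 2, we construct paths with prescribed acceleration and compare them in $C^0$. In Section 3, we estimate the scalar curvature and prove Theorem \ref{th:path}. In Section 4, we compute the variations of the modified K-energy and prove Theorem \ref{th:lower}. In Section 5, we prove uniqueness.

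\section{Paths with prescribed acceleration}

In this section, we solve the equation $\rho\,\omega_\phi^n=f\omega^n$ with given end points. We also show that two solutions are uniformly close when both right hand sides are small.

\subsection{The Dirichlet problem}

Let $\Sigma=[0,1]\times S^1$, with complex coordinate $z=t+\sqrt{-1}\,y$. For a function $\Phi$ on $\Sigma\times M$, put $\Omega_\Phi=\pi_2^*\omega+\ddb\Phi$, where $\pi_2$ is the projection to $M$. We regard a path $\phi$ as an $S^1$-invariant function on $\Sigma\times M$. Expanding the determinant as in \cite{Se,Do99}, we have
\begin{equation}\label{eq:semmes}
\Omega_\phi^{n+1}=\frac{\rho\,\omega_\phi^n}{\omega^n}\,\nu,\qquad\text{where }\ \nu=\frac{n+1}{4}\sqrt{-1}\,dz\wedge d\bar z\wedge\omega^n,
\end{equation}
and $\Omega_\phi>0$ if and only if $\rho>0$.

The following result grew out of \cite{CKNS,Gu} and was applied in this setting in \cite{Ch,Bl}. As stated, it is a special case of \cite[Theorem 1.1]{GL}.

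\medskip
\noindent{\bf Theorem A.} {\it Let $f>0$ and $\underline\Phi$ be smooth functions on $\Sigma\times M$ with $\Omega_{\underline\Phi}>0$ and $\Omega_{\underline\Phi}^{n+1}\ge f\nu$. Then there is a function $\Phi$, smooth up to the boundary, with $\Omega_\Phi>0$, $\Omega_\Phi^{n+1}=f\nu$, and $\Phi=\underline\Phi$ on $\p\Sigma\times M$.}
\medskip

We also use the comparison principle for smooth functions: if $\Omega_\Phi,\Omega_\Psi>0$ and $\Phi=\Psi$ on $\p\Sigma\times M$, then
\begin{equation}\label{eq:comp}
\Omega_\Psi^{n+1}\ge\Omega_\Phi^{n+1}\quad\Longrightarrow\quad\Psi\le\Phi .
\end{equation}
Indeed, the hypothesis reads $\ddb(\Psi-\Phi)\wedge\sum_{j=0}^n\Omega_\Psi^j\wedge\Omega_\Phi^{n-j}\ge0$, and the maximum principle applies to this linear elliptic inequality.

\subsection{The $C^0$ estimates}

Fix $\phi_0,\phi_1\in\cH$, and let $\ell$ and $B$ be as in (\ref{eq:B}).

\begin{lem}\label{lem:solve}
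For each smooth function $f$ on $[0,1]\times M$ with $0<f\le1$, there is a unique path $\phi^f$ from $\phi_0$ to $\phi_1$ with $\rho\,\omega_\phi^n=f\omega^n$. It has the following properties.
\begin{enumerate}
\item It is invariant under every holomorphic isometry of $\omega$ preserving $\phi_0$, $\phi_1$ and $f$.
\item $|\dot\phi^f(0)|\le|\phi_1-\phi_0|+B$.
\item If $0<\lambda\le1$ and $0<f_1,f_2\le\lambda^{n+1}$, then $|\phi^{f_1}-\phi^{f_2}|\le\lambda B/4$.
\end{enumerate}
\end{lem}

\begin{proof}
The path $\underline\phi=\ell-Bt(1-t)$ has acceleration $2B-|\p(\phi_1-\phi_0)|_\ell^2\ge\omega^n/\omega_\ell^n$. By (\ref{eq:semmes}), $\Omega_{\underline\phi}>0$ and $\Omega_{\underline\phi}^{n+1}\ge\nu$. Theorem A gives a solution of $\Omega_\Phi^{n+1}=f\nu$, which is unique by (\ref{eq:comp}). Uniqueness implies that it is $S^1$-invariant, so that it is a path, and it also implies (1).

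Since $\ddot\phi^f\ge\rho>0$, the function $\phi^f$ is convex in $t$. Together with (\ref{eq:comp}), this gives
\begin{equation}\label{eq:barrier}
\ell-Bt(1-t)\le\phi^f\le\ell .
\end{equation}
Equality holds at $t=0$, and (2) follows.

For (3), let $\Psi=(1-\lambda)\phi^{f_2}+\lambda\underline\phi$. Then $\Omega_\Psi\ge\lambda\Omega_{\underline\phi}$, so $\Omega_\Psi^{n+1}\ge\lambda^{n+1}\nu\ge f_1\nu$. By (\ref{eq:comp}) and (\ref{eq:barrier}),
\[
\phi^{f_1}\ge\Psi=\phi^{f_2}-\lambda(\phi^{f_2}-\underline\phi)\ge\phi^{f_2}-\lambda B/4 .
\]
Now exchange $f_1$ and $f_2$.
\end{proof}

\section{The scalar curvature along the path}

In this section, we prove Theorem \ref{th:path}. Fix a constant $A\ge1$ with $\Ric(\omega)\le A\omega$.

\subsection{An integral estimate}

The following lemma involves no paths. It bounds an average of the scalar curvature on a $C^0$ neighborhood of any potential.

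\begin{lem}\label{lem:key}
If $\phi,\psi\in\cH$ and $|\phi-\psi|\le1/A$, then
\[
\int_M s(\phi)\,e^{-A\psi}\omega^n\le4nA\int_M e^{-A\psi}\omega^n .
\]
\end{lem}

\begin{proof}
Define $q$ by $e^q\omega_\phi^n=e^{-A\psi}\omega^n$. Then
\[
\Ric(\omega_\phi)=\ddb q+\Ric(\omega)+A(\omega_\psi-\omega)\le\ddb q+A\omega_\psi ,
\]
and so $s(\phi)\le\Delta_\phi q+A\tr_\phi\omega_\psi$. Put $h=2+A(\phi-\psi)$. Then $1\le h\le3$, and
\[
A\tr_\phi\omega_\psi=nA-\Delta_\phi h .
\]
This quantity is positive, so it increases when multiplied by $4/h>1$. Since $h\ge1$, we obtain
\[
s(\phi)\le\Delta_\phi q+\frac4h\,(nA-\Delta_\phi h)\le4nA+\Delta_\phi q-\frac{4\Delta_\phi h}{h}.
\]
It remains to integrate against $e^q\omega_\phi^n$ and to note that
\begin{align*}
\int_M\Big(\Delta_\phi q-\frac{4\Delta_\phi h}{h}\Big)e^q\omega_\phi^n
&=-\int_M\Big(|\p q|_\phi^2-\frac{4\langle\p q,\p h\rangle_\phi}{h}+\frac{4|\p h|_\phi^2}{h^2}\Big)e^q\omega_\phi^n\\
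&=-\int_M\big|\p(q-2\log h)\big|_\phi^2\,e^q\omega_\phi^n\ \le\ 0 .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{th:path}}

Choose $\lambda\in(0,1]$ with $\lambda B\le4/A$. Let $\psi$ be the path given by Lemma \ref{lem:solve} for the constant function $\lambda^{n+1}$. Next let $f=\delta e^{-A\psi}$, where $\delta>0$ is so small that
\[
f\le\lambda^{n+1}\qquad\text{and}\qquad4nA\int_M f(t,\cdot)\,\omega^n\le\epsilon\quad\text{for all }t .
\]
Set $\phi=\phi^f$. Then $\rho\,\omega_\phi^n=\delta e^{-A\psi}\omega^n$, which gives $\rho>0$ and the first inequality in (\ref{eq:small}). By Lemma \ref{lem:solve}(3), we have $|\phi-\psi|\le1/A$. Lemma \ref{lem:key}, applied to $\phi(t)$ and $\psi(t)$, then gives the second inequality. The bound on $\dot\phi(0)$ is Lemma \ref{lem:solve}(2). The invariance follows from Lemma \ref{lem:solve}(1), applied first to $\psi$ and then to $\phi$. \qed

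\section{The (modified) K-energy along the path}

In this section, we recall the modified K-energy and show that it is almost convex along the paths just constructed. The formulas in the first two subsections are standard, and we include them for completeness.

\subsection{Holomorphic vector fields}

For $\phi\in\cH$, let $\grad_\phi u=g^{\alpha\bar\beta}u_{\bar\beta}\,\p/\p w^\alpha$ in local coordinates $w^\alpha$, and let $D_\phi=\bar\p\circ\grad_\phi$. Let $L_\phi$ be the real part of the Lichnerowicz operator $D_\phi^*D_\phi$, acting on real functions. It is elliptic and self-adjoint, and
\[
\int_M u\,L_\phi u\;\omega_\phi^n=\int_M|D_\phi u|^2\,\omega_\phi^n\ge0 .
\]
Hence $L_\phi u=0$ exactly when $X=\grad_\phi u$ is holomorphic. In that case $i_X\omega_\phi=\sqrt{-1}\,\bar\p u$, and Cartan's formula gives
\begin{equation}\label{eq:lie}
\mathcal L_{\Re X}\,\omega_\phi=\ddb u,\qquad\mathcal L_{\Im X}\,\omega_\phi=0 .
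\end{equation}
Along a path, the scalar curvature varies by \cite[Lemma 4.4]{Sz}
\begin{equation}\label{eq:ds}
\frac{d}{dt}s(\phi)=-L_\phi\dot\phi+\langle\p s(\phi),\p\dot\phi\rangle_\phi .
\end{equation}

Let $K$ be a compact connected group of holomorphic isometries of $\omega$, and let $\cH_K$ be the set of $K$-invariant potentials in $\cH$. Let $\cV$ be the finite dimensional space of $K$-invariant real functions $u$ for which $X_u=\grad_0u$ is holomorphic and $\Im X_u$ lies in the Lie algebra of $K$. It contains the constants. For $u\in\cV$ and $\phi\in\cH_K$, the function
\[
u_\phi=u+X_u\phi
\]
is real and $K$-invariant, and $\grad_\phi u_\phi=X_u$. Along a path in $\cH_K$, it follows that
\begin{equation}\label{eq:du}
\frac{d}{dt}u_\phi=X_u\dot\phi=\langle\p u_\phi,\p\dot\phi\rangle_\phi .
\end{equation}
At a maximum or minimum of $u_\phi$ the field $X_u$ vanishes, so $u_\phi=u$ there. Consequently
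\begin{equation}\label{eq:ubound}
|u_\phi|\le\max_M|u| .
\end{equation}

\subsection{Variation formulas}

From now on, $\omega$ is extremal with scalar curvature $\theta=s(0)$, and $K$ contains the flow of $\Im\grad_0\theta$. Thus $\theta\in\cV$. For $\phi\in\cH_K$, put
\[
R(\phi)=\theta_\phi-s(\phi).
\]
Then $R(0)=0$. By (\ref{eq:ds}) and (\ref{eq:du}), along a path in $\cH_K$,
\begin{equation}\label{eq:dR}
\frac{d}{dt}R(\phi)=L_\phi\dot\phi+\langle\p R(\phi),\p\dot\phi\rangle_\phi .
\end{equation}

\begin{lem}\label{lem:var}
For a path $\phi(t)$ in $\cH_K$ and a smooth family of real functions $u(t)$,
\[
\frac{d}{dt}\int_M u\,R(\phi)\,\omega_\phi^n
=\int_M u\,L_\phi\dot\phi\;\omega_\phi^n+\int_M\big(\dot u-\langle\p u,\p\dot\phi\rangle_\phi\big)R(\phi)\,\omega_\phi^n .
\]
\end{lem}

\begin{proof}
Use (\ref{eq:dR}) and $\frac{d}{dt}\omega_\phi^n=(\Delta_\phi\dot\phi)\,\omega_\phi^n$, and integrate the term $uR\,\Delta_\phi\dot\phi$ by parts.
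\end{proof}

When $u$ is independent of $t$, the right hand side is symmetric in $u$ and $\dot\phi$. So the 1-form
\[
d\bE_\phi(u)=\int_M u\,R(\phi)\,\omega_\phi^n
\]
on the convex set $\cH_K$ is closed. Its primitive with $\bE(0)=0$ is the \emph{modified K-energy}. If $\omega$ has constant scalar curvature, we may take $K$ trivial. Then $\cH_K=\cH$, $\theta_\phi=\mu$, and $\bE$ is the K-energy.

Taking $u=\dot\phi$ in Lemma \ref{lem:var}, we get
\begin{equation}\label{eq:second}
\frac{d^2}{dt^2}\bE(\phi)=\int_M|D_\phi\dot\phi|^2\,\omega_\phi^n+\int_M\rho\,(\theta_\phi-s(\phi))\,\omega_\phi^n .
\end{equation}
Taking instead the family $u_\phi$, with $u\in\cV$, both terms in the lemma vanish, by $L_\phi u_\phi=0$ and (\ref{eq:du}). Since $R(0)=0$, we recover an identity of Futaki and Mabuchi \cite{FM}:
\begin{equation}\label{eq:FM}
\int_M u_\phi\,R(\phi)\,\omega_\phi^n=0\qquad\text{for all }u\in\cV,\ \phi\in\cH_K .
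\end{equation}

\subsection{The lower bound}

By (\ref{eq:second}), (\ref{eq:ubound}) and (\ref{eq:small}), we have

\begin{cor}\label{cor:convex}
If $\phi_0,\phi_1\in\cH_K$, then the path of Theorem \ref{th:path} lies in $\cH_K$, and along it
\[
\frac{d^2}{dt^2}\bE(\phi)\ge-C_0\,\epsilon,\qquad\text{where }\ C_0=1+\max_M|\theta| .
\]
\end{cor}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $K$ be the closure of the flow of $\Im\grad_0\theta$ in the isometry group of $\omega$. It is trivial if $\theta$ is constant. Given $\phi_1\in\cH_K$, join $0$ to $\phi_1$ by the path of Theorem \ref{th:path}. Both $\bE$ and its first derivative vanish at $t=0$. By Corollary \ref{cor:convex}, $\bE(\phi_1)\ge-C_0\epsilon/2$. Since $\epsilon$ is arbitrary, the theorem is proved.
\end{proof}

\section{The uniqueness of extremal K\"ahler metrics}

In this section, we move the second extremal metric into a good position by an automorphism, and then show that it equals $\omega$. The strategy is that of \cite{BB}; see also \cite[Section 3]{BB2}.

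\subsection{Reduction to a common symmetry group}

We need the following theorem of Calabi \cite[Theorem 3]{Ca85}.

\medskip
\noindent{\bf Theorem B.} {\it The identity component of the group of holomorphic isometries of an extremal K\"ahler metric is a maximal compact connected subgroup of $\Aut_0(M)$.}
\medskip

Let $K$ be this group for $\omega$. In a connected Lie group, any two maximal compact connected subgroups are conjugate \cite{Iw}. So if $\omega'$ is another extremal metric in $[\omega]$, then a pull-back of $\omega'$ by an element of $\Aut_0(M)$ is $K$-invariant. Averaging its potential over $K$, we can write it as $\omega_\psi$ with $\psi\in\cH_K$.

\begin{lem}\label{lem:kernel}
Let $\psi\in\cH_K$. Every $K$-invariant function $w$ with $L_\psi w=0$ equals $u_\psi$ for some $u\in\cV$. If $\omega_\psi$ is extremal, then $R(\psi)=0$.
\end{lem}

\begin{proof}
The field $X=\grad_\psi w$ is holomorphic and $K$-invariant. By (\ref{eq:lie}), the flow of $\Im X$ lies in the identity component of the group of holomorphic isometries of $\omega_\psi$. This compact connected group contains $K$, so it equals $K$ by maximality. Hence $u=w-X\psi$ is real and $K$-invariant, and $\grad_0u=X$. That is, $u\in\cV$ and $w=u_\psi$.

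If $\omega_\psi$ is extremal, this applies to $w=R(\psi)$. Then (\ref{eq:FM}) gives $\int_M R(\psi)^2\,\omega_\psi^n=0$.
\end{proof}

\subsection{Selection of a metric in the orbit}

Aubin's functional $J$ on $\cH$ is defined by $J(0)=0$ and
\[
dJ_\phi(u)=\int_M u\,(\omega^n-\omega_\phi^n).
\]
It depends only on the metric $\omega_\phi$. Integrating $dJ$ along a segment gives
\begin{equation}\label{eq:Jlip}
|J(\phi)-J(\phi')|\le2\Vol\cdot\max_M|\phi-\phi'|,\qquad\Vol=\int_M\omega^n .
\end{equation}
Along any path,
\begin{equation}\label{eq:Jsecond}
\frac{d^2}{dt^2}J(\phi)=\int_M\ddot\phi\,\omega^n-\int_M\rho\,\omega_\phi^n .
\end{equation}
For the segment $t\phi$, the right hand side is $\int_M|\p\phi|^2_{t\phi}\,\omega_{t\phi}^n$. As $dJ_0=0$, we see that $J(\phi)>0$ unless $\phi$ is constant.

\begin{lem}\label{lem:select}
Let $\psi\in\cH_K$. After replacing $\omega_\psi$ by its pull-back under an element of $\Aut_0(M)$ commuting with $K$, there is a smooth $K$-invariant function $v$ with
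\begin{equation}\label{eq:v}
(L_\psi v)\,\omega_\psi^n=\omega_\psi^n-\omega^n .
\end{equation}
\end{lem}

\begin{proof}
Let $\cV_0=\{u\in\cV\mid\int_M u\,\omega^n=0\}$, with any norm. For $u\in\cV_0$, let $\sigma_u$ be the time one map of $\Re X_u$. It commutes with $K$. For $u,u'\in\cV_0$, the field $\Im X_u$ is tangent to $K$ and $X_{u'}$ is $K$-invariant, so $[\Im X_u,X_{u'}]=0$. Both $X_u$ and $X_{u'}$ are holomorphic, so they commute, and $\sigma_{u+u'}=\sigma_u\sigma_{u'}$.

For $\phi\in\cH_K$, consider the smooth function $F_\phi(u)=J(\sigma_u^*\omega_\phi)$ on $\cV_0$. By (\ref{eq:lie}), the metric $\sigma_{tu}^*\omega_\phi$ has potential $\phi+\int_0^tu_\phi\circ\sigma_{ru}\,dr$. Therefore
\begin{equation}\label{eq:dF}
\frac{d}{dt}F_\phi(tu)=\int_M(u_\phi\circ\sigma_{tu})\,\omega^n-\int_M u_\phi\,\omega_\phi^n .
\end{equation}
For $\phi=0$ and $u\ne0$, this vanishes at $t=0$, and its derivative is $\int_M(|\p u|_0^2\circ\sigma_{tu})\,\omega^n>0$. So $F_0$ vanishes at the origin, is convex on rays, and is positive on the unit sphere. Hence $F_0(u)\ge c\|u\|$ for $\|u\|\ge1$, with $c>0$. Since $\sigma_u^*\omega_\psi=\sigma_u^*\omega+\ddb(\psi\circ\sigma_u)$, the bound (\ref{eq:Jlip}) shows that $F_\psi-F_0$ is bounded. Thus $F_\psi$ attains its minimum at some $u_*\in\cV_0$.

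Replace $\omega_\psi$ by $\sigma_{u_*}^*\omega_\psi$. The new $F_\psi$ has its minimum at the origin, and (\ref{eq:dF}) gives
\[
\int_M u_\psi\,(\omega^n-\omega_\psi^n)=0
\]
for all $u\in\cV_0$. This also holds for constants, hence for all $u\in\cV$. By Lemma \ref{lem:kernel}, the $K$-invariant function $1-\omega^n/\omega_\psi^n$ is orthogonal in $L^2(\omega_\psi^n)$ to the $K$-invariant elements of $\ker L_\psi$. Averaging over $K$ shows that it is orthogonal to the whole kernel. So (\ref{eq:v}) has a smooth solution by the Fredholm alternative, and the average of that solution over $K$ is an invariant one.
\end{proof}

\subsection{Proof of Theorem \ref{th:unique}}

By the last two subsections, Theorem \ref{th:unique} is equivalent to the following statement.

\begin{theo}\label{th:uniqueness-restated}
Suppose that $\psi\in\cH_K$ satisfies $R(\psi)=0$, and that (\ref{eq:v}) has a $K$-invariant solution $v$. Then $\omega_\psi=\omega$.
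\end{theo}

\begin{proof}
For small $\tau>0$, put $\phi_0=\psi+\tau v\in\cH_K$. Below, $C$ denotes constants independent of $\tau$ and $\epsilon$. By (\ref{eq:dR}) and $R(\psi)=0$, we have $R(\phi_0)=\tau L_\psi v+O(\tau^2)$ uniformly on $M$. With (\ref{eq:v}), this gives
\[
R(\phi_0)\,\omega_{\phi_0}^n+\tau\,(\omega^n-\omega_{\phi_0}^n)=O(\tau^2)\,\omega^n .
\]
In other words, for every $K$-invariant function $u$,
\begin{equation}\label{eq:almostcrit}
\big|d\bE_{\phi_0}(u)+\tau\,dJ_{\phi_0}(u)\big|\le C\tau^2\max_M|u| .
\end{equation}

Join $\phi_0$ to $\phi_1=0$ by the path $\phi$ of Theorem \ref{th:path}, and let $u=\dot\phi(0)$. The constant $B$ in (\ref{eq:B}) stays bounded as $\tau\to0$, so $|u|\le C$. The derivative of $\bE$ along the path vanishes at $t=1$, because $R(0)=0$. By Corollary \ref{cor:convex},
\[
d\bE_{\phi_0}(u)\le C_0\epsilon .
\]
Since $\ddot\phi\ge\rho>0$, it follows from (\ref{eq:Jsecond}) and (\ref{eq:small}) that $\frac{d^2}{dt^2}J(\phi)\ge-\epsilon$. As $J(\phi_1)=0$, Taylor's formula gives
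\[
dJ_{\phi_0}(u)\le-J(\phi_0)+\epsilon/2 .
\]
Substituting these two inequalities into (\ref{eq:almostcrit}), we obtain
\[
\tau J(\psi+\tau v)\le C\tau^2+(C_0+\tau/2)\,\epsilon .
\]
Let $\epsilon\to0$, divide by $\tau$, and let $\tau\to0$. We get $J(\psi)\le0$, so $\psi$ is constant.
\end{proof}

To summarize, let $\omega'$ be any extremal metric in $[\omega]$. By Theorem B and Lemma \ref{lem:select}, some pull-back of $\omega'$ by an element of $\Aut_0(M)$ has the form $\omega_\psi$, where $\psi\in\cH_K$ and (\ref{eq:v}) is solvable. This metric is extremal, so $R(\psi)=0$ by Lemma \ref{lem:kernel}, and therefore it equals $\omega$. This completes the proof of Theorem \ref{th:unique}.

\end{document}
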